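\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[Energy estimates for generic coupling]{Evolution equations with generic coupling constant: two energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Denisov's theorems on the asymptotics of unitary $N\times N$ systems and on the Sobolev norms for a Schr\"odinger evolution with short-range interaction. Each theorem follows from one energy estimate. No asymptotic integration and no maximal functions are used.
\end{abstract}
\vspace{1cm}

Denisov \cite{D1} studied the equation $X_t=i(k\Lambda+V(t))X$, with diagonal $\Lambda$ and slowly decaying Hermitian $V$, for typical values of $k$. His paper has two groups of main results. One is built on Theorem~3.1, which gives the asymptotics of the principal minors of $X$. The other is built on Theorem~5.1, which bounds all Sobolev norms for a nearest-neighbor interaction. We prove both theorems in full. The sequel \cite{D2} treats rough potentials by means of Carleson's theorem and variation norms, and Plancherel identities for determinants in a related discrete model appear in \cite{ABOT}. We know of no other proofs of the two theorems.

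Section~1 concerns the minors. In \cite{D1}, a minor is factored through a family of two-point boundary value problems, which are solved by a contraction argument and expanded as $\Im k\to\infty$. We regard the minor as one matrix element of an exterior power, and then the Cauchy--Schwarz inequality replaces all of that analysis. Theorems~3.2 and~3.3 of \cite{D1} follow quickly. Section~2 concerns the Sobolev norms. The proof in \cite{D1} needs the Carleson--Hunt theorem and an induction on the order of the norm. We choose a weight depending on $k$ and need only Plancherel's identity. This also removes the requirement that $k$ stay away from zero. The two sections are independent. A standard fact about bounded analytic functions is proved in the Appendix.

Several ideas are borrowed. From \cite{D1} we take the dissipation identity for complex $k$ (applied there directly to the entry $x_{11}$), the limit $k\to i\infty$ in the Poisson formula, the use of the semigroup law, and the integration by parts in the energy flux, for which see also \cite{K}. Wedge products of solutions are a classical tool of inverse scattering \cite{BDT}. Slowly varying weights are familiar from \cite{CT}, and the truncation in Section~2 is the usual one from Marcinkiewicz interpolation.

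We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $\langle t\rangle=(1+t^2)^{1/2}$. Inner products are linear in the first argument, and $e_1,\ldots,e_N$ is the standard basis of $\mathbb C^N$.

\section{The $N\times N$ system and its exterior powers}

Consider
\begin{equation}\label{sys}
X_t=i(k\Lambda+V(t))X,\qquad \Lambda={\rm diag}(\lambda_1,\ldots,\lambda_N),\quad \lambda_1\le\ldots\le\lambda_N,
\end{equation}
where $V$ is Hermitian, locally integrable, and has zero diagonal. Let $X(t_1,t,k)$ be the solution equal to the identity at $t=t_1$. For $t_1\le t_2$, let $\Delta_j(t_1,t_2,k)$ be the upper left $j\times j$ minor of $X(t_1,t_2,k)$, and put
\[
g_j(t_1,t_2,k)=e^{-ik(t_2-t_1)\sigma_j}\Delta_j(t_1,t_2,k),\qquad \sigma_j=\lambda_1+\ldots+\lambda_j.
\]
This function is entire in $k$. We omit $t_1$ from $X$ and $g_j$ when $t_1=0$. Define
\[
\rho_j(t)=\sum_{m\le j<l}\frac{|V_{lm}(t)|^2}{\lambda_l-\lambda_m},\qquad
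I_j(t_1,t_2)=\int_{t_1}^{t_2}\rho_j(t)\,dt,\qquad I_j=I_j(0,\infty).
\]
A term with zero denominator counts as $0$ if its numerator vanishes, and as $+\infty$ otherwise.

Fix $j$. We work in $\bigwedge^j\mathbb C^N$, with the orthonormal basis $e_{n_1}\wedge\ldots\wedge e_{n_j}$, $n_1<\ldots<n_j$. Put
\[
e=e_1\wedge\ldots\wedge e_j,\qquad U(t_1,t,k)=e^{-ik(t-t_1)\sigma_j}\,{\textstyle\bigwedge^j}X(t_1,t,k).
\]
Then $g_j=\langle Ue,e\rangle$. By the product rule,
\[
U_t=i(kH+W(t))U,\qquad H=\Lambda^{[j]}-\sigma_j,\quad W=V^{[j]},
\]
where $A^{[j]}(f_1\wedge\ldots\wedge f_j)=\sum_m f_1\wedge\ldots\wedge Af_m\wedge\ldots\wedge f_j$. The operator $W$ is Hermitian. The operator $H$ is diagonal, with entries $\lambda_{n_1}+\ldots+\lambda_{n_j}-\sigma_j\ge0$, and $He=0$. For $m\le j<l$, let $e_{ml}$ be $e$ with the factor $e_m$ replaced by $e_l$. These vectors are orthonormal, and
\begin{equation}\label{exc}
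We=\sum_{m\le j<l}V_{lm}e_{ml},\qquad He_{ml}=(\lambda_l-\lambda_m)e_{ml}.
\end{equation}

\begin{lemma}\label{key}
For $\Im k\ge0$, the operator $U(t_1,t_2,k)$ is a contraction, so $|g_j|\le1$. For $\Im k>0$,
\begin{equation}\label{decay}
|1-g_j(t_1,t_2,k)|\le \frac{I_j(t_1,t_2)}{\Im k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\Im k$. Every solution of $u'=i(kH+W)u$ satisfies
\[
(\|u\|^2)'=-2y\langle Hu,u\rangle,
\]
which proves the first claim. Now let $y>0$ and $I=I_j(t_1,t_2)<\infty$. Take $u(t_1)=e$ and $g=\langle u,e\rangle$. Since $He=0$, we have $g'=i\langle u,We\rangle$. By \eqref{exc} and Cauchy--Schwarz, $|g'|^2\le\rho_j\langle Hu,u\rangle$. Applying Cauchy--Schwarz in time, we obtain at $t=t_2$
\[
|1-g|^2\le I\int_{t_1}^{t_2}\langle Hu,u\rangle\,dt
=\frac{I}{2y}(1-\|u\|^2)\le\frac{I}{2y}(1-|g|^2)\le\frac Iy\,|1-g|.\qedhere
\]
\end{proof}

The following is Theorem~3.1 of \cite{D1}. (The limit of the $H^2$ norm is misprinted there as $\infty$.)

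\begin{theorem}\label{minors}
Suppose $I_j<\infty$. As $t\to\infty$, $g_j(t,k)$ converges locally uniformly in $\mathbb C^+$ to a function $g_j(\infty,k)$ in the unit ball of $H^\infty(\mathbb C^+)$. The difference belongs to $H^2(\mathbb C^+)$, and
\[
\|g_j(t,\cdot)-g_j(\infty,\cdot)\|_2^2\le2\pi I_j(t,\infty)\to0.
\]
Moreover, for $1<p<\infty$,
\[
0\ge\int_{\mathbb R}\ln|g_j(\infty,k)|\,dk\ge-\pi I_j,\qquad
\int_{\mathbb R}|1-g_j(\infty,k)|^p\,dk\le C(p)I_j.
\]
\end{theorem}

\begin{proof}
Let $t_1<t_2$ and $\Im k\ge0$. The semigroup law gives
\[
g_j(t_2,k)-g_j(t_1,k)=\langle U(0,t_1,k)e,\ U(t_1,t_2,k)^*e-e\rangle.
\]
Both operators are contractions, so
\[
|g_j(t_2,k)-g_j(t_1,k)|^2\le\|U(t_1,t_2,k)^*e-e\|^2\le2\Re\bigl(1-g_j(t_1,t_2,k)\bigr).
\]
By \eqref{decay} and Lemma~\ref{hardy}(a) of the Appendix, the integral of the right side over any horizontal line in $\overline{\mathbb C^+}$ is at most $2\pi I_j(t_1,t_2)$. Since $g_j(0,k)=1$, the functions $1-g_j(t,\cdot)$ lie in $H^2(\mathbb C^+)$ and converge there at the stated rate. Hence they converge locally uniformly. The bounds $|g_j|\le1$ and $|1-g_j|\le I_j/\Im k$ pass to the limit, and parts (b) and (c) of Lemma~\ref{hardy} finish the proof.
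\end{proof}

We turn to the individual entries. Let $r_j(t,k)$ be the $j$-th row of $\widetilde X(t,k)=e^{-ikt\Lambda}X(t,k)$, and set $g_0=1$, $\rho_0=0$.

\begin{theorem}\label{rows}
If $I_{j-1}+I_j<\infty$, then
\[
\int_{\mathbb R}\|r_j(t_2,k)-r_j(t_1,k)\|^2dk\le4\pi\bigl(I_{j-1}(t_1,t_2)+I_j(t_1,t_2)\bigr).
\]
Thus $r_j(t,\cdot)-r_j(0,\cdot)$ converges in $L^2(\mathbb R)$, and its squared norm never exceeds $4\pi(I_{j-1}+I_j)$.
\end{theorem}

\begin{proof}
For real $k$, the matrix $Y=\widetilde X(t_2,k)\widetilde X(t_1,k)^{-1}$ is unitary, and its upper left minors are $g_n=g_n(t_1,t_2,k)$. The norm under the integral equals $\|Y^*e_j-e_j\|=\|Ye_j-e_j\|$. Put $\varepsilon_n=e_1\wedge\ldots\wedge e_n$ and $\omega_n=Ye_1\wedge\ldots\wedge Ye_n$. Then $\|\omega_n-\varepsilon_n\|^2=2\Re(1-g_n)$. For any $h\in\mathbb C^N$, unitarity gives
\[
\langle Ye_j-e_j,h\rangle=\langle\omega_j,\omega_{j-1}\wedge h\rangle-\langle\varepsilon_j,\varepsilon_{j-1}\wedge h\rangle.
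\]
Since $\|\omega\wedge h\|\le\|\omega\|\|h\|$ for every form $\omega$, it follows that
\[
\|Ye_j-e_j\|\le\|\omega_j-\varepsilon_j\|+\|\omega_{j-1}-\varepsilon_{j-1}\|.
\]
Square this, integrate, and use \eqref{decay} with Lemma~\ref{hardy}(a).
\end{proof}

{\bf Remark 1.} Both $I_{j-1}$ and $I_j$ are at most the quantity $I'(V)$ of \cite{D1}, so this contains Theorem~3.2 of that paper. It also gives Theorem~3.3, in which $\lambda_j=\lambda_{j+1}$. Let $P$ project onto the span of $e_j,e_{j+1}$, and let $G'=iPVPG$ with $G(0)$ the identity. Then $G$ is unitary and commutes with $\Lambda$, so $G^{-1}X$ solves \eqref{sys} with potential $G^{-1}(V-PVP)G$. The $P$-block of this potential vanishes, and conjugation by $G$ preserves the sum $I''(V)$ of \cite{D1}. The new $I_{j-1},I_j,I_{j+1}$ are therefore at most $I''(V)$. Apply Theorem~\ref{rows} to rows $j$ and $j+1$ of $e^{-ikt\Lambda}G^{-1}X$.

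\section{The short-range interaction: Sobolev norms}

Let $v\in L^2_{\rm loc}[0,\infty)$ be real, and let $k\in\mathbb R$. Consider in $\ell^2$ the problem
\begin{equation}\label{chain}
x_n'=ikn^2x_n+iv(t)(x_{n-1}+x_{n+1}),\quad n\ge0,\qquad x_{-1}=0,\quad x(0)=\delta_0.
\end{equation}
Fix $T<\infty$ and put
\[
w(t,\xi)=\int_t^Tv(\tau)e^{-i\xi\tau}d\tau,\qquad w_n(t)=w(t,(2n-1)k).
\]
Then $|w_n'|=|v|$, and the functions $\psi_n=e^{-ikn^2t}x_n$ satisfy
\begin{equation}\label{psi}
\psi_n'=-i\bigl(w_n'\psi_{n-1}+\overline{w_{n+1}'}\,\psi_{n+1}\bigr).
\end{equation}
As usual, solving \eqref{chain} means solving the integrated form of \eqref{psi} in $\ell^2$. The next lemma concerns a single $k$ and holds for any initial vector.

\begin{lemma}\label{weight}
Let $0<m_{n-1}\le m_n\le2m_{n-1}$ for $n\ge1$, and put
\[
\kappa_n=1-\frac{m_{n-1}}{m_n},\qquad \beta(t)=\sup_{n\ge1}\kappa_n|w_n(t)|,\qquad E(t)=\sum_{n\ge0}m_n|x_n(t)|^2.
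\]
If $\delta=\int_0^T|v|\beta\,dt\le1/200$, then $\sup_{t\le T}E(t)\le2E(0)$.
\end{lemma}

\begin{proof}
Assume $E(0)<\infty$. In $\ell^2$ with weight $m_n$, the right and left shifts have norms at most $\sqrt2$ and $1$. So \eqref{psi} is a linear equation in that space whose generator has norm at most $(1+\sqrt2)|v|$. Hence $M=\sup_{t\le T}E(t)$ is finite, and by Cauchy--Schwarz the products $p_n=\psi_{n-1}\overline{\psi_n}$ satisfy
\[
\sum_{n\ge1}m_n|p_n|\le\sqrt2\,M,\qquad \sum_{n\ge1}m_n|p_n'|\le2\sqrt2(1+\sqrt2)|v|M\le7|v|M.
\]
By \eqref{psi}, $(|\psi_n|^2)'=2\Im(w_n'p_n-w_{n+1}'p_{n+1})$, with $p_0=0$. Therefore
\[
E'=2\Im\sum_{n\ge1}\kappa_nm_nw_n'p_n.
\]
Integration by parts gives
\[
E(t)\le E(0)+2\sqrt2\bigl(\beta(0)+\beta(t)\bigr)M+14\delta M.
\]
The boundary terms are also controlled by $\delta$. Indeed, $w_n(T)=0$ and $\kappa_n\le1/2$, so
\[
\kappa_n^2|w_n(t)|^2\le2\kappa_n^2\int_t^T|v||w_n|\,d\tau\le\delta.
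\]
Thus $\beta\le\sqrt\delta$, and $M\le E(0)+(4\sqrt{2\delta}+14\delta)M\le E(0)+M/2$.
\end{proof}

Our estimate is in terms of
\[
D(T)=\int_0^T|v(t)|\,\|v\|_{L^2(t,T)}\,dt.
\]
The one in \cite{D1} is in terms of
\[
C_1(T)=\Bigl(\int_0^T\langle t\rangle^{2\alpha}v^2dt\Bigr)^{1/2},\qquad
C_2(T)=\int_0^T\bigl(\langle t\rangle^{-1-\alpha}+\langle t\rangle^{-\alpha}|v|\bigr)dt,
\]
with $\alpha\ge0$. Since $\|v\|_{L^2(t,T)}\le\langle t\rangle^{-\alpha}C_1(T)$, we have $D\le C_1C_2$. The following theorem therefore contains Theorem~5.1 of \cite{D1}.

\begin{theorem}\label{sobolev}
For every real $s\ge1$ and every bounded interval $(a,b)$,
\begin{equation}\label{bound}
\Bigl\|\sup_{t\le T}\sum_{n\ge1}n^s|x_n(t,k)|^2\Bigr\|_{L^{2/s}(a,b)}\lesssim1+D(T)^s\le1+C_1^s(T)C_2^s(T).
\end{equation}
The constant depends only on $s$ and $b-a$. If $|v(t)|\lesssim t^{-\gamma}$ with $\gamma>3/4$, then for a.e.\ $k$
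\[
\sup_{t>0}\sum_{n\ge1}n^s|x_n(t,k)|^2<\infty\quad\text{for all }s\ge1.
\]
\end{theorem}

\begin{proof}
We may assume that $D=D(T)>0$, since otherwise $v=0$ a.e.\ on $(0,T)$. Let $c=1/(400s)$ and $\theta(t)=cD^{-1}\|v\|_{L^2(t,T)}$, so that $\int_0^T|v|\theta\,dt=c$. Define
\[
F(t,k)=\sum_{n\ge1:\ |w_n(t)|>n\theta(t)}n|w_n(t)|,\qquad
R(k)^2=4s^2+\frac1c\int_0^T|v(t)|F(t,k)\,dt.
\]
If $\theta(t)=0$, then $F(t,k)=0$. Otherwise, substitute $\xi=(2n-1)k$ in the $n$-th term. At most $|w|/\theta$ indices $n\ge1$ satisfy $|w|>n\theta$, so Plancherel's identity gives
\[
\int_{\mathbb R}F\,dk=\sum_{n\ge1}\frac{n}{2n-1}\int_{|w|>n\theta}|w|\,d\xi
\le\frac1\theta\int_{\mathbb R}|w|^2d\xi=\frac{2\pi D}{c}\|v\|_{L^2(t,T)}.
\]
Consequently,
\begin{equation}\label{R}
\int_a^bR(k)^2dk\le4s^2(b-a)+2\pi c^{-2}D^2.
\end{equation}

Fix $k$ with $R=R(k)<\infty$ and take $m_n=\max(n,R)^s$. As $R\ge2s$, we have $m_n/m_{n-1}\le(1+1/R)^s<2$. For $n\le R$ we have $\kappa_n=0$. For $n>R$ we have $\kappa_n\le s/n$, and either $|w_n|/n\le\theta$ or $|w_n|/n\le F/R^2$. Hence
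\[
\delta\le s\int_0^T|v|\bigl(\theta+F/R^2\bigr)dt\le2sc=1/200.
\]
Lemma~\ref{weight} yields
\[
\sup_{t\le T}\sum_{n\ge1}n^s|x_n(t,k)|^2\le2E(0)=2R(k)^s,
\]
and \eqref{bound} follows from \eqref{R}.

If $|v|\lesssim t^{-\gamma}$ with $\gamma>3/4$, then $D(\infty)\lesssim1+\int_1^\infty t^{1/2-2\gamma}dt<\infty$. By monotone convergence, \eqref{bound} holds with $T=\infty$. Letting $s$, $a$ and $b$ run over the integers gives the last claim.
\end{proof}

{\bf Remark 2.} The interval $(a,b)$ may contain $0$. With $s=2$ and $T=\infty$, we recover Theorem~5.2 of \cite{D1}.

\medskip

{\bf Remark 3.} For a general initial unit vector, the same proof applies with $E(0)\le R^s+\sum n^s|x_n(0)|^2$. So the almost everywhere statement remains true if $v$ is merely integrable near $t=0$. Indeed, the first step of Lemma~\ref{weight} bounds all polynomial moments on $[0,1]$, and one can start again at $t=1$.

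\medskip

Another choice of weight gives the analyticity in Proposition~5.1 of \cite{D1}.

\begin{proposition}
If $D(\infty)<\infty$, then for a.e.\ $k$ there is $\epsilon>0$ such that $\sum_ne^{\epsilon n}|x_n(t,k)|^2\le2$ for all $t\ge0$.
\end{proposition}

\begin{proof}
The reciprocals of the integers in any interval $(y,2y)$, $y>0$, have sum at most $1$. Hence, for $a>0$, the substitution $\xi=(2n-1)k$ gives
\[
\int_{a<|k|<2a}\sum_{n\ge1}|w_n(t)|^2dk\le\int_{\mathbb R}|w(t,\xi)|^2d\xi=2\pi\|v\|^2_{L^2(t,T)}.
\]
By Minkowski's inequality, $\mu_T(k)=\int_0^T|v|\sup_n|w_n|\,dt$ has $L^2$ norm at most $\sqrt{2\pi}D(\infty)$ on this set. By Fatou's lemma, for a.e.\ $k$ there is $\epsilon\in(0,1/2]$ with $\epsilon\mu_T(k)\le1/200$ for infinitely many integers $T$. Apply Lemma~\ref{weight} with $m_n=e^{\epsilon n}$, for which $\kappa_n\le\epsilon$.
\end{proof}

\section{Appendix}

We use three textbook facts \cite[Chapters I--III]{G}. A function $f\in H^\infty(\mathbb C^+)$ is the Poisson integral of its boundary values. The function $\ln|f|$ is at most the Poisson integral of its boundary values. Finally, by the theorem of M.~Riesz, $\|h\|_p\le C_p\|\Re h\|_p$ on $\mathbb R$ for $h\in H^2(\mathbb C^+)$ and $1<p<\infty$.

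\begin{lemma}\label{hardy}
Let $f$ be analytic in $\mathbb C^+$, with $|f|\le1$ and $|1-f(k)|\le A/\Im k$. Then
\begin{itemize}
\item[(a)] $\int_{\mathbb R}\Re(1-f(x+i\eta))\,dx\le\pi A$ for every $\eta\ge0$;
\item[(b)] $0\ge\int_{\mathbb R}\ln|f(x)|\,dx\ge-\pi A$;
\item[(c)] $\int_{\mathbb R}|1-f(x)|^pdx\le C(p)A$ for $1<p<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi$ be either $\Re(1-f)$ or $-\ln|f|$. In both cases $\phi\ge0$, and
\[
\frac1\pi\int_{\mathbb R}\frac{y^2}{x^2+y^2}\,\phi(x)\,dx\le y\phi(iy)\le A+o(1),\qquad y\to\infty.
\]
Monotone convergence gives (b), and (a) for $\eta=0$. Since $f(\cdot+i\eta)$ satisfies the same hypotheses, (a) holds for all $\eta$. Now put $h=1-f$. From $|f|\le1$ we get $|h|^2\le2\Re h\le4$. So $h\in H^2(\mathbb C^+)$ by (a), and
\[
\|h\|_p^p\le C_p^p\int_{\mathbb R}(\Re h)^pdx\le C_p^p\,2^{p-1}\pi A.\qedhere
\]
\end{proof}

\end{document}
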